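# Realizing a Topological Phase Protected by Time Reversal Alone in a Superconducting Circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose an undriven superconducting circuit, with eight Josephson junctions per unit cell, whose ground state lies in the Haldane symmetry protected topological (SPT) phase. The protecting symmetry is time reversal, which no variation of junction energies, capacitances, inductances or offset charges can break. Each end carries a Kramers doublet that supports a spontaneous supercurrent. At weak coupling we prove that, for every sufficiently small variation of these parameters, the gap stays open and the splitting of the four ground states is exponentially small in the length. The proof treats the circuit Hamiltonian with compact phases, so phase slips are included. We also prove that junction arrays without offset charges, including the sine-Gordon circuit of Pasnoori, Azaria and Mizel, cannot have an edge degeneracy of this kind.

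---

A one-dimensional SPT phase carries edge degeneracies that no weak symmetric perturbation can remove [1–4]. In hardware, this protection is only as good as the symmetry. Superconducting circuits have been used to simulate SPT dynamics digitally [5], and single-particle edge states have been proposed in real space [6] and in flux space [7]. Spin models and degeneracies can also be engineered from symmetric arrangements of junctions [8–11], although fabrication errors break such symmetries. Pasnoori, Azaria and Mizel [12] proposed a junction array described by the sine-Gordon (SG) theory, with a ground-state doublet carrying edge supercurrents. Their degeneracy is derived in the continuum theory, which omits phase slips, and the sharpness of their edge quantum numbers is assumed at general coupling. In this article, we propose a circuit whose SPT phase is protected by an exact microscopic symmetry that survives fabrication errors. We know of no earlier undriven circuit with this property.

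Our circuit splits each unit cell into two spins 1/2, both reversed by time reversal, and binds spins of neighboring cells into singlets. We prove that the resulting edge degeneracy is stable against disorder in every circuit parameter, provided the flux biases near the ends are correct. By contrast, we show that the splitting of the edge doublet of Ref. [12] cannot vanish as the array grows.

***Quantum circuit.*** We set $\hbar=2e=1$. The circuit has $N$ cells. Each cell is a ring of four islands joined by four SQUIDs:

```
   1 ──[y]── 3
   │         │
  [x]       [x]        [x], [y]: SQUIDs at half a flux quantum
   │         │
   0 ──[y]── 2         island 0 is grounded
```

Every junction has energy $E_J$ (equal to its critical current $I_c$) and capacitance $C$, and $E_C=1/8C$. Island $a$ has phase $\phi_a$ and Cooper-pair number $n_a$. Islands 1, 2 and 3 carry gate charge $1/4$, and we define $n_0=1-n_1-n_2-n_3$. Opposite pairs of islands are labeled

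$$e_x=(23),\ \bar e_x=(01);\qquad e_y=(31),\ \bar e_y=(02);\qquad e_z=(12),\ \bar e_z=(03).$$

Only the $x$ and $y$ pairs carry SQUIDs. The two junctions of SQUID $e=(ab)$ have phases $\phi_e+f_e$ and $\phi_e-f_e+\pi$. Here $\phi_e=\phi_a-\phi_b$, and $2f_e$ is the dynamical flux in the SQUID loop. This fixes the ring bias as well: the loop through the four unshifted junctions encloses no static flux. We neglect the inductance of the ring.

Each SQUID loop has self-inductance $L$. Neighboring cells are coupled by mutual inductances $\pm M$, with $0<2M<L$, so that the magnetic energy of the loop currents is

$$\frac L2\sum I_e^2-M\sum_{j}\sum_{\mu=x,y}(I_{e_\mu}-I_{\bar e_\mu})_j\,(I_{e_\mu}+I_{\bar e_\mu})_{j+1}. \tag{1}$$

Write $f_{e_\mu}=\alpha^\mu+\beta^\mu$ and $f_{\bar e_\mu}=\alpha^\mu-\beta^\mu$. Then (1) couples $\beta_j^\mu$ only to $\alpha^\mu_{j+1}$, and we call these oscillators link $j$. Links $0$ and $N$ consist of $\alpha_1^\mu$ and $\beta_N^\mu$ alone. The Hamiltonian is

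$$H=\sum_jE_C\Big(\frac{m_x^2+m_y^2}{4}+\frac{m_z^2}{8}\Big)_j+H_{\rm osc}+E_J\sum_j\mathcal V_j, \tag{2}$$

$$\mathcal V_j=\sum_{\mu=x,y}\big(A^\mu\sin\alpha^\mu\cos\beta^\mu+B^\mu\cos\alpha^\mu\sin\beta^\mu\big)_j .$$

Here $m_\mu$ is the charge on the pair $\bar e_\mu$ minus that on $e_\mu$, $H_{\rm osc}$ describes the harmonic links, and

$$A^\mu=2(\sin\phi_{e_\mu}+\sin\phi_{\bar e_\mu}),\qquad B^\mu=2(\sin\phi_{e_\mu}-\sin\phi_{\bar e_\mu}).$$

Time reversal $\mathcal T$ is the antiunitary map that reverses all phases and fluxes and preserves all charges. It commutes with the Hamiltonian for *arbitrary* junction energies, capacitances, inductances and gate charges. Only an error in a flux bias breaks it.

***Ground states and edge modes.*** The charging energy of a cell has four lowest states, with one excess pair on one of the four islands. The next states lie $E_C$ higher. In Appendix A we construct two commuting sets of Pauli operators, $\sigma^\mu_j$ and $\tau^\mu_j$, on the full Hilbert space of each cell. All six are odd under $\mathcal T$. Projected on the four lowest states,

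$$A^\mu\to\sigma^\mu,\qquad B^\mu\to\tau^\mu,\qquad m_\mu\to-\sigma^\mu\tau^\mu. \tag{3}$$

Let the gate charges deviate from $1/4$ by $\delta_a$. To second order in $E_J$ and first order in $\delta_a$, the low-energy Hamiltonian is

$$H_{\rm eff}=\sum_{j=1}^{N-1}J_j\big(\tau_j^x\sigma_{j+1}^x+\tau_j^y\sigma_{j+1}^y\big)+\sum_{j=1}^N\sum_{\mu=x,y,z}v_{\mu,j}\,\sigma_j^\mu\tau_j^\mu, \tag{4}$$

with $(v_x,v_y,v_z)=-E_C\big(\delta_2+\delta_3,\ \delta_1+\delta_3,\ \tfrac12(\delta_1+\delta_2)\big)$. The exchange $J_j>0$ is given in (A3) and reduces to $MI_c^2/4$ when flux fluctuations are small. It is a current–current coupling of the type used for charge qubits [13]. We write $J=\min_jJ_j$.

At $v=0$ each interior link forms a singlet with gap $2J_j$, and the spins $\sigma_1$ and $\tau_N$ are free. This is the valence-bond state of the Haldane phase. Although $\mathcal T^2=+1$ on every cell, $\mathcal T^2=-1$ on each edge spin.

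This structure is exact in (2). Let $\Pi_j^\mu$ reverse the $\mu$ oscillators of link $j$. For all values of $E_J,C,L,M$, the Hamiltonian commutes with the mutually commuting bond operators

$$G_j^x=\tau_j^x\sigma_{j+1}^x\Pi_j^y,\qquad G_j^y=\tau_j^y\sigma_{j+1}^y\Pi_j^x. \tag{5}$$

It also commutes with the edge operators

$$\Gamma_L^x=\sigma_1^x\Pi_0^y,\qquad\Gamma_L^y=\sigma_1^y\Pi_0^x,\qquad\Gamma_L^z=\sigma_1^z\Pi_0^x\Pi_0^y, \tag{6}$$

and with their counterparts $\Gamma_R^\mu$ built from $\tau_N$ and $\Pi_N$. The $\Gamma_L$ and $\Gamma_R$ form two independent Pauli algebras, and both commute with the $G$'s. Hence the edge quantum numbers are sharp, and every level has a multiplicity divisible by four, at any length and coupling.

Disorder destroys the conservation of (5) and (6). Our main result is that the ground-state degeneracy survives. Let $E_1\le E_2\le\dots$ be the eigenvalues of the circuit.

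**Theorem 1.** *Fix $C$, $L$, $M$ and $\theta\in(0,1)$. There are constants $E_*,\eta>0$, independent of $N$, with the following property. Let $0<E_J<E_*$. Change each junction energy, gate charge, flux bias, capacitance and loop inductance by at most $\eta J/E_C$, in units of $E_C$, $2e$, $h/2e$, $C$ and $L$ respectively. Stray capacitances and mutual inductances of this size, within a cell or between neighboring cells, are allowed. Suppose that the flux biases are unchanged in the first $d$ and last $d$ cells, where $1\le d\le N/2$. Then*

$$E_5-E_4\ge\tfrac32J,\qquad E_4-E_1\le J\theta^{\,d}. \tag{7}$$

*A closed chain with $N$ even has a unique ground state and a gap of at least $3J/2$.*

The proof is in Appendix B. The bounds hold for every realization of the disorder. If all flux biases are correct, we may take $d=\lfloor N/2\rfloor$. In that case the proof also connects the ground states to the valence-bond states along a gapped, $\mathcal T$-symmetric path, which identifies the phase [3,4]. Flux errors in the bulk are harmless, since their effect decays exponentially with the distance from the ends.

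***Excited states.*** For $v_z=0$ and uniform $J$, a Jordan–Wigner transformation [14] maps (4) onto two Majorana chains. Chain $\mu=x,y$ has alternating couplings $v_{\mu,j}$ and $J$. For uniform gates its dispersion is $2|v_\mu+Je^{ik}|$, so the phase extends over $|v_x|,|v_y|<J$. For arbitrary gates, the trial mode with amplitude $\prod_{i<j}(-v_{\mu,i}/J)$ on cell $j$ solves the zero-energy equation everywhere except in the last cell. Its residual gives

$$E_4-E_1\le2J\Big(\prod_j\Big|\frac{v_{x,j}}{J}\Big|+\prod_j\Big|\frac{v_{y,j}}{J}\Big|\Big). \tag{8}$$

Mid-gap boundary excitations can be placed by design. At $v=0$, weakening the first link to $J_1$ puts eight states at energy $2J_1$, below the bulk gap.

For $v_x=v_y=v\approx J$ and $|v_z|\ll J$, Eq. (4) is a weakly dimerized XXZ chain. Standard bosonization [15] gives the SG theory of Ref. [12] with Dirichlet ends. In the notation of that work, and to first order in $v_z$,

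$$K\simeq1-\frac{v_z}{\pi J},\qquad\lambda\propto v+\frac{2v_z}{\pi}-J. \tag{9}$$

The gates thus tune the SG theory through its transition at $\lambda=0$. The half soliton and half anti-soliton trapped at an edge are the two states of the edge spin, and they are now Kramers partners.

***Phase-slip instability.*** In the circuit of Ref. [12], a phase slip in a coupler near one end turns a half soliton into a half anti-soliton. This process respects both $\mathcal T$ and the $\mathbb Z_2$ symmetry $\Phi\to-\Phi$. It is also local, so its irrelevance in the bulk does not remove it. The following bound shows that the problem is general.

**Theorem 2.** *Consider a circuit of capacitors and Josephson junctions with arbitrary static fluxes and no offset charges, $H=\frac12n^T\mathbf C^{-1}n+U(\phi)$. Define $\mathbf E$ by $\xi^T\mathbf E\xi=\sum_{\rm junctions}|E_J^{ab}|(\xi_a-\xi_b)^2$. For a set $W$ of islands, let $c_W$ and $e_W$ be the largest eigenvalues of the $W\times W$ blocks of $\mathbf C$ and $\mathbf E$. Let $\psi_0$ be the ground state and $\psi_1$ a real eigenstate at energy $\delta E>0$ above it. Put*

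$$\chi=\sup_F\frac{|\langle\psi_1|F|\psi_0\rangle|}{\|F\psi_0\|},$$

*where $F$ ranges over functions of the phases outside $W$. Then*

$$\delta E\ge\frac{1-\chi^2}{2c_W}\exp\big(-\pi^2|W|\sqrt{c_We_W}\big). \tag{10}$$

The proof is in Appendix C. The number $\chi\le1$ measures how well the phases outside $W$ distinguish the states $(\psi_0\pm\psi_1)/\sqrt2$. It vanishes when the two distributions coincide.

Take $W$ to be a fixed neighborhood of the two ends. If the two states differ only at the edges, in the sense that $\chi$ stays bounded away from 1, then (10) is a floor independent of the length. The circuit of Ref. [12] therefore cannot have both an exponentially vanishing splitting and symmetry breaking confined to the edges. Related sign obstructions for SPT states are discussed in Ref. [16].

The floor can be very low. The phase-slip amplitude carries the factor $\exp(-\sqrt{8E_J/E_C})$ [17], about $e^{-28}$ for the coupler junctions of Ref. [12]. The degeneracy there is accurate, but its accuracy comes from a tunneling barrier. In our circuit it is enforced by symmetry and improves with length.

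***Supercurrent signature of the edge doublet.*** To leading order, the two SQUIDs of pair $\mu$ carry the currents $\frac14I_c(\sigma^\mu\pm\tau^\mu)$. Within the four ground states of (2), only the edge spins contribute:

$$I_1^\mu=\tfrac14I_c\,\sigma_1^\mu,\qquad I_N^\mu=\pm\tfrac14I_c\,\tau_N^\mu. \tag{11}$$

In all other cells the loop currents have exactly zero matrix elements between ground states. Indeed, each such current is a sum of link variables, each odd under one of the operators (5), while the four ground states share their $G$ eigenvalues. The $x$ and $y$ currents in (11) anticommute, so an end can have a definite current in one pair of SQUIDs but not in both.

***Spectroscopic signature and parameters.*** Apply extra fluxes $\delta\Phi_x$ and $\delta\Phi_y$ to one $x$ and one $y$ SQUID of an end cell. By (11), the doublet splits by

$$\tfrac12I_c\sqrt{\delta\Phi_x^2+\delta\Phi_y^2}. \tag{12}$$

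The apex of this cone stays closed as gate voltages are varied within the phase. A resonator coupled to the end cell can test this.

As an example, take $I_c=100$ nA, $C=10$ fF, $L=300$ pH and $M=75$ pH. Then $E_J\approx50$ GHz, $E_C\approx1.9$ GHz and $J\approx0.28$ GHz, and the edge current is 25 nA. Gate errors must be small compared with $J/E_C\approx0.14$, and junction mismatch small compared with $4J/E_J\approx2\%$. Ten cells contain 80 junctions, compared with about $5\times10^4$ in the design of Ref. [12]. For ten cells with $|v_{x,y}|\le J/10$ and $v_z=0$, Eq. (8) gives a splitting of about 0.1 Hz at most.

These are leading-order estimates. Because the SQUIDs sit at half flux, the relevant expansion parameter is $LI_c^2/8E_C\approx0.3$ rather than $E_J/E_C$, so corrections of tens of percent are expected. We have not optimized the constants of Theorem 1, and it does not certify these particular values.

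The design has costs. Its gap, about 0.55 GHz or 26 mK, is smaller than that of Ref. [12]. The gates need calibration, and stray quasiparticles must be kept off the islands. Flux noise near the ends splits the doublet according to (12). Protection by an antiunitary symmetry also does not extend to a general dynamical environment [18].

We have proposed a circuit whose SPT phase is protected by physical time reversal, and proved that its edge degeneracy withstands phase slips and small fabrication and offset-charge disorder. We have also shown that no junction array without offset charges has such an edge degeneracy. It remains open whether a simple circuit can make its edge spin a Kramers doublet under charge reversal as well, which would remove the first-order sensitivity to flux.

## Appendix A: Symmetries and Effective Hamiltonian

*Circuit energies.* A SQUID has kinetic energy $C(\dot\phi_e^2+\dot f_e^2)$ and Josephson energy $2E_J\sin\phi_e\sin f_e$. The capacitance matrix of the ring has eigenvalues $4C,4C,8C$, and the corresponding mode charges are $m_\mu/2$. This gives (2). All $m_\mu$ are odd, and $m_\mu=\pm1$ for all $\mu$ selects the four states with one excess pair.

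On an interior link, the modes $y_\pm=\beta_j\mp\alpha_{j+1}$ have Lagrangian $C\dot y_\pm^2-2y_\pm^2/(L\pm2M)$. Hence $\omega_\pm^2=2/[C(L\pm2M)]$, and in imaginary time

$$-\langle\beta_j(t)\alpha_{j+1}(0)\rangle=D(t)=\frac1{16C}\Big(\frac{e^{-\omega_+t}}{\omega_+}-\frac{e^{-\omega_-t}}{\omega_-}\Big)>0. \tag{A1}$$

*Spin operators.* Signed permutations of islands underlie the combinatorial gauge symmetry of Ref. [10], and four-island cells with degenerate levels appear in Ref. [8]. We use the following version.

Let $O$ be a signed permutation of $\mathbb R^4$ that sends basis vector $a$ to $s_a$ times basis vector $\pi(a)$. Define $\hat O|n\rangle=\prod_as_a^{n_a}|\pi n\rangle$. This is a real representation. It sends $-1$ to $-1$ because $\sum_an_a=1$.

Let $Y_{(ab)}$ be the matrix that sends $a\to b$ and $b\to-a$ and annihilates the other two basis vectors. Put

$$l_\mu=Y_{e_\mu}+Y_{\bar e_\mu},\qquad r_\mu=Y_{e_\mu}-Y_{\bar e_\mu}.$$

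In the quaternion basis $1,\mathbf i,\mathbf j,\mathbf k$, these are left multiplication by $\mathbf i,\mathbf j,\mathbf k$ and right multiplication by $-\mathbf i,-\mathbf j,-\mathbf k$. Therefore

$$\sigma^\mu=i\hat l_\mu,\qquad\tau^\mu=i\hat r_\mu \tag{A2}$$

are commuting Pauli algebras. They are odd under $\mathcal T$, which is complex conjugation in the charge basis. They commute with every $m_\mu^2$.

No configuration with odd total charge is fixed by a double transposition, so every orbit of charge states has four elements. The cell space therefore factorizes as $\mathbb C^2_\sigma\otimes\mathbb C^2_\tau\otimes\ell^2(\text{orbits})$. The charging energy acts on the last factor, and $\mathcal T$ acts on each $\mathbb C^2$ as spin-1/2 time reversal.

For an antisymmetric matrix $Z$, let $\mathcal I(Z)=i\sum_{ab}Z_{ab}e^{i(\phi_a-\phi_b)}$. Then $A^\mu=\mathcal I(l_\mu)$, $B^\mu=\mathcal I(r_\mu)$ and $\hat O\,\mathcal I(Z)\hat O^\dagger=\mathcal I(OZO^T)$. Thus $\sigma^\mu$ anticommutes with $A^\nu$ for $\nu\ne\mu$, and commutes with $A^\mu$ and with all $B^\nu$. The same holds for $\tau^\mu$ with $A$ and $B$ exchanged. The parities $\Pi$ compensate these signs, which proves that (5) and (6) are conserved.

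On the lowest orbit, $\mathcal I(Z)$ projects to $iZ$, and $\sigma^\mu\tau^\mu=Y_{\bar e_\mu}^2-Y_{e_\mu}^2=-m_\mu$. This proves (3). Shifting the gate charges in (2) then gives the $v_\mu$ in (4).

*Exchange.* Let $H_{00}$ be (2) at $E_J=0$, shifted to have zero ground energy, and let $P$ project on its ground space. With $\mathcal V=\sum_j\mathcal V_j$, we have $P\mathcal VP=0$. The second-order term is $-E_J^2\int_0^\infty dt\,P\mathcal Ve^{-tH_{00}}\mathcal VP$.

A contribution with both vertices in cell $j$ commutes with all $\sigma_j^\mu$ and $\tau_j^\mu$, because the compensating parities act trivially on the vacuum. It is therefore a constant.

If the vertices lie in different cells, both cells must stay in their lowest orbit. Oscillator parity then leaves only the pairing of $\sin\beta_j^\mu$ with $\sin\alpha_{j+1}^\mu$. The Gaussian averages give (4), with

$$J_j=2E_J^2\,e^{-\frac12\langle\alpha_j^2+\beta_j^2+\alpha_{j+1}^2+\beta_{j+1}^2\rangle}\int_0^\infty\sinh D(t)\,dt. \tag{A3}$$

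Since $\int_0^\infty D\,dt=M/8$, this tends to $ME_J^2/4$ for small fluctuations.

## Appendix B: Gap and Ground-State Splitting

We first prove a lemma by the Kirkwood–Thomas method [19], adapted to degenerate edges and relatively bounded perturbations. We then reduce the circuit to the lemma by a local Schrieffer–Wolff transformation [20]. Finally we bound the splitting using analyticity. The Schwarz lemma was used for related estimates in Ref. [21].

### 1. Stability lemma

Consider finite-dimensional sites $s=1,\dots,N$ and a four-dimensional edge space. Fix a product basis $|k,\nu\rangle$, not necessarily normalized, where $\nu$ labels the edge space. Let $\|\cdot\|$ be the $\ell^1$ norm in this basis. Let $H_0$ be diagonal with eigenvalues $e(k)=\sum_se_s(k_s)$, where $e_s(0)=0$ and $e_s(k_s)\ge\gamma$ otherwise.

Each perturbation $V_b$ acts on a set $X_b$ of at most $r$ sites. It may also act on the edge space if $X_b$ contains site $1$ or $N$. Write $e_b(k)=\sum_{s\in X_b}e_s(k_s)$.

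**Lemma.** *Suppose that*

$$\|V_b|k,\nu\rangle\|\le\epsilon_b\big(\gamma+e_b(k)\big),\qquad\max_s\sum_{b:\,s\in X_b}\epsilon_b\le\epsilon_0\equiv\frac{e^{-4r}}{48r^2}. \tag{B1}$$

*The $V_b$ need not be Hermitian. Then there is a number $\mathcal E$, continuous in the $V_b$, such that $H_0+\sum_bV_b$ has exactly four eigenvalues within $\gamma/12$ of $\mathcal E$. All others satisfy $\mathrm{Re}(E-\mathcal E)\ge5\gamma/6$. Without an edge space, "four" becomes "one".*

*Proof.* Set $\gamma=1$. For $k\ne0$, let $a_k=\bigotimes_{s:k_s\neq0}|k_s\rangle\langle0|$. These operators commute, do not increase $\|\cdot\|$, and satisfy $[H_0,a_k]=e(k)a_k$. We claim that

$$\big\|[\dots[V_b,a_{k^1}],\dots,a_{k^p}]\,|0,\nu\rangle\big\|\le\epsilon_b\prod_{i=1}^p4e_b(k^i). \tag{B2}$$

The commutator vanishes unless each $k^i$ is excited somewhere in $X_b$, so we may assume $e_b(k^i)\ge1$. It has $2^p$ terms. Each has norm at most $\epsilon_b\big(1+\sum_ie_b(k^i)\big)\le\epsilon_b\prod_i2e_b(k^i)$, which proves (B2).

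For coefficients $c=(c_k)$, define $|c|=\max_s\sum_{k:k_s\ne0}e(k)|c_k|$. Then

$$\sum_ke_b(k)|c_k|\le r|c|,\qquad\sum_b\epsilon_be_b(k)\le\epsilon_0e(k). \tag{B3}$$

Put $\hat c=\sum_kc_ka_k$ and $\tilde V_b=e^{-\hat c}V_be^{\hat c}$. We solve

$$c_k=-\frac1{e(k)}\,\langle k|{\sum_b}'\,\tilde V_b|0\rangle\qquad(k\neq0), \tag{B4}$$

where the prime omits terms acting on the edge space.

Expand the right side in nested commutators. A term of order $p$ can excite site $s$ only if $s\in X_b$ or if one of the $p$ configurations $k^i$ excites $s$. By (B2) and (B3), the $p$-linear part therefore has norm at most $\epsilon_0(1+p)(4r)^p/p!$. The series is majorized by $\epsilon_0(1+4rx)e^{4rx}$, where $x=|c|$. At $x=1$ this function is less than 1 and its derivative is at most $1/2$. So (B4) is a contraction of the unit ball, and its solution depends continuously on the $V_b$.

By (B4), $|0\rangle$ is an eigenvector of $e^{-\hat c}(H_0+\sum'_bV_b)e^{\hat c}$. Call its eigenvalue $\mathcal E$. Restoring the edge terms and commuting $a_k$ to the left gives

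$$\Big[e^{-\hat c}\Big(H_0+\sum_bV_b\Big)e^{\hat c}-\mathcal E-e(k)\Big]|k,\nu\rangle=\sum_b[\tilde V_b,a_k]|0,\nu\rangle+\sum_{b\ \rm edge}a_k\tilde V_b|0,\nu\rangle,$$

where $a_0=1$. By (B2) and (B3), the right side has norm at most

$$\epsilon_0e^{4r}\big(4e(k)+2\big)\le\frac{1+e(k)}{12}.$$

Now apply Gershgorin's theorem to the columns. The four discs with $k=0$ lie in $|E-\mathcal E|\le1/12$, and all others lie in $\mathrm{Re}(E-\mathcal E)\ge5/6$. The two groups are disjoint, so the first contains exactly four eigenvalues. ∎

### 2. Reduction of the circuit to the lemma

Set $E_C=1$ and $R=\theta^{-2}$. Below, $\mathcal K$ denotes constants independent of $N$, $E_J$, $\eta$ and the weight $\rho$ introduced later.

*Sites.* Site $s$ consists of the orbit space of cell $s$, the oscillators of link $s$ and, for $s<N$, the pair $(\tau_s,\sigma_{s+1})$. Link 0 is included in site 1. The spins $\sigma_1$ and $\tau_N$ form the edge space. We use the product basis of orbits, Fock states and Bell states. Call a site *hot* if its orbit or one of its oscillators is excited. This costs at least $\Delta=\min(1,\omega_+)$.

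*Local bounds.* Let $e^0(k)$ be the $H_{00}$ energy on the support of a local operator $O$. Call $O$ *admissible* if $\|O|k,\nu\rangle\|\le\mathcal K(\Delta+e^0(k))$.

Polynomials of degree at most two in charges and loop fluxes are admissible. So are sines and cosines of junction phases. To see this, note that the number distribution of a Fock state $|q\rangle$ displaced by a fixed amount has mean square deviation $O(1+q)$ from $q$. Cauchy–Schwarz with the weight $1+(q'-q)^2/(1+q)$ then bounds its $\ell^1$ norm by $\mathcal K(1+q)^{1/4}$. A junction phase involves at most four normal modes, so the product of these factors is at most linear in the energy.

The disorder adds a sum $\delta H$ of admissible terms. Expand the inverse capacitance and inductance matrices in Neumann series about their block-diagonal ideal values. For small enough $\eta$, the terms connecting cells $i$ and $j$ have coefficients at most $\mathcal K\eta J(2R)^{-|i-j|}$. All terms are even under $\mathcal T$, except those from flux errors. Flux errors shift junction phases within a single cell.

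*Removing the first order.* Let $P_j$ project on the lowest orbit of cell $j$ and the vacuum of its two links, and let $Q_j=1-P_j$. Let $\mathcal R_j$ be the inverse, on the range of $Q_j$, of the corresponding part of $H_{00}$. Define

$$S_j=\mathcal R_j\mathcal V_jP_j-P_j\mathcal V_j\mathcal R_j,\qquad\mathcal U=\prod_{j\ \rm even}e^{E_JS_j}\prod_{j\ \rm odd}e^{E_JS_j}.$$

The unitary $\mathcal U$ has depth two and commutes with $\mathcal T$. On its support, $S_j$ has finite rank and matrix elements that decay faster than any power of the energy. It is therefore bounded on $\ell^1$, with or without the weight $\Delta+e^0$. Conjugation by $\mathcal U$ thus preserves admissibility, depends analytically on $E_J$, and enlarges supports by a bounded amount. This fixes $r$.

Since $\mathcal V_j+[S_j,H_{00}]=Q_j\mathcal V_jQ_j$,

$$\mathcal UH\mathcal U^\dagger=H_{00}+\sum_j\big(E_JQ_j\mathcal V_jQ_j+E_J^2W_j+E_J^3W_j'\big)$$

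up to a constant. Here $W_j$ and $W_j'$ are local, admissible, Hermitian and $\mathcal T$-even.

Let $w_j$ be the spin operator obtained by compressing $W_j$ to states with no hot site in its support. We have $\mathcal U^\dagger P=P-E_JH_{00}^{-1}\mathcal VP+O(E_J^2)$ and $H_{00}P=0$. Hence $E_J^2\sum_jw_j$ is the second-order term computed in Appendix A. We may therefore take

$$H_0=H_{00}+\sum_jJ_j\big(2+\tau_j^x\sigma_{j+1}^x+\tau_j^y\sigma_{j+1}^y\big),\qquad\gamma=2J.$$

Note that $\gamma$ is a fixed multiple of $E_J^2$, and $\gamma\le\Delta$ for small $E_J$.

*Weights.* Multiply each basis vector by $\rho^{-h}$, where $h$ is its number of hot sites and $0<\rho<1$. This increases any column norm by at most $\rho^{-r}$. It reduces by at least a factor $\rho$ the norm of a column that maps a state with no hot site in $X_b$ entirely to states with one. If a state has a hot site in $X_b$, then $\Delta+e^0\le2e_b$. The remaining terms therefore obey the first inequality of (B1) with the following constants.

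| Term | Action when $X_b$ has no hot site | $\epsilon_b$ |
|---|---|---|
| $E_JQ_j\mathcal V_jQ_j$ | zero | $\mathcal KE_J\rho^{-r}$ |
| $E_J^2(W_j-w_j)$ | always creates a hot site | $\mathcal K(\rho+E_J^2\rho^{-r})$ |
| $E_J^3W_j'$ | of size $E_J\gamma$ | $\mathcal KE_J\rho^{-r}$ |
| terms of $\mathcal U\delta H\mathcal U^\dagger$ | of size $\eta\gamma$ | $\mathcal K\eta\rho^{-r}(2R)^{-\lvert i-j\rvert}$ |

Let $\ell_b$ be the distance between the outermost sites of $X_b$. Choosing first $\rho$ and then $E_*$ and $\eta$ small enough gives

$$\max_s\sum_{b:\,s\in X_b}\epsilon_bR^{\ell_b}\le\mathcal K\big[\rho+(E_J+\eta)\rho^{-r}\big]\le\epsilon_0. \tag{B5}$$

*Truncation.* Compress the transformed Hamiltonian to states in which each site has $H_{00}$ energy at most $\Lambda$. This preserves locality, $\mathcal T$ and all the bounds above. Finite combinations of basis states form a core for the quadratic form, so by the min–max principle the eigenvalues converge as $\Lambda\to\infty$. It therefore suffices to prove (7) at finite $\Lambda$.

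The lemma now gives $E_5-E_4\ge(\frac56-\frac1{12})\gamma=\frac32J$. It also gives the statement for the closed chain, which has no edge space. Scaling all $V_b$ to zero, and then $\mathcal U$ to the identity, provides the gapped path mentioned in the main text.

### 3. Splitting

Assign a complex variable $z_t$ to the cut between sites $t$ and $t+1$. Multiply each $V_b$ by the $z_t$ of all the cuts it spans. By (B5), the lemma applies throughout the polydisc $|z_t|\le R$. Define

$$F(z)=\sum_{1\le a<a'\le4}(E_a-E_{a'})^2 .$$

This is a symmetric polynomial in an isolated group of eigenvalues, so it is analytic in the polydisc. The lemma gives $|F|\le6(\gamma/6)^2=\gamma^2/6$.

Take $z$ real, with $z_t=z_{t'}=0$ for some $t\le d$ and some $t'\ge N-d$. The Hamiltonian is then Hermitian and splits into independent pieces at these cuts. The left piece contains $\sigma_1$ and $t$ spin pairs, so $\mathcal T^2=-1$ on it. The same holds for the right piece.

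Neither outer piece contains a term from a flux error, because the support of such a term includes a site $j$ with $d<j\le N-d$. By Kramers' theorem on each outer piece, every level is at least fourfold degenerate, so $F=0$. By analyticity, $F$ vanishes on the whole complex subspace $z_t=z_{t'}=0$.

Every monomial in the Taylor series of $F$ must therefore contain all of $z_1,\dots,z_d$ or all of $z_{N-d},\dots,z_{N-1}$. Setting all $z_t=z$, we find that $F$ has a zero of order at least $d$ at $z=0$. The Schwarz lemma gives

$$(E_4-E_1)^2\le F(1)\le\frac{\gamma^2}{6}R^{-d}\le J^2\theta^{2d}.$$

This completes the proof of Theorem 1. ∎

## Appendix C: Splitting Without Offset Charges

We combine a maximum-principle estimate, of the kind used in Ref. [22], with the comparison argument of Ref. [23].

Without offset charges, $H$ is a real Schrödinger operator on a torus. Its ground state is unique and positive, $\psi_0=e^u$, and satisfies

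$$\tfrac12\sum_{ab}(\mathbf C^{-1})_{ab}\big(\partial_a\partial_bu+\partial_au\,\partial_bu\big)=U-E_0 .$$

Differentiate twice along a constant vector $\xi$, and evaluate at a minimum of $u_{\xi\xi}$. There the gradient of $u_{\xi\xi}$ vanishes and its Hessian is nonnegative. Hence

$$(\nabla u_\xi)^T\mathbf C^{-1}\nabla u_\xi\le U_{\xi\xi}\le\xi^T\mathbf E\xi .$$

By Cauchy–Schwarz, $u_{\xi\xi}^2\le(\xi^T\mathbf C\xi)(\xi^T\mathbf E\xi)$ at that point. For $\xi$ supported in $W$, it follows that everywhere

$$u_{\xi\xi}\ge-\kappa|\xi|^2,\qquad\kappa=\sqrt{c_We_W}. \tag{C1}$$

Fix the phases outside $W$, and start from the maximum of $u$ over the phases in $W$. Every other point of this torus is reached by a displacement with $|\xi|^2\le\pi^2|W|$. By (C1), the conditional density $p\propto\psi_0^2$ satisfies $p_{\max}/p_{\min}\le e^{\pi^2|W|\kappa}$. The flat torus has Poincaré constant 1, so for any real function $g$,

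$$\mathrm{Var}_p(g)\le p_{\max}\int|\nabla_Wg|^2\le e^{\pi^2|W|\kappa}\int|\nabla_Wg|^2\,p. \tag{C2}$$

Take $g=\psi_1/\psi_0$, and average (C2) over the outside phases with the weight $\psi_0^2$. The left side becomes $1-\chi^2$, because $g$ has unit norm and $\chi$ is the norm of its conditional mean. Finally, the ground-state transformation and Cauchy–Schwarz give

$$\delta E=\frac12\int(\nabla g)^T\mathbf C^{-1}\nabla g\;\psi_0^2\ \ge\ \frac1{2c_W}\int|\nabla_Wg|^2\,\psi_0^2 .$$

Combining the last two bounds proves (10). ∎
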